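\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bs}{\backslash}
\newcommand{\g}{\gamma}
\newcommand{\ol}{\overline}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}{#1}&{#2}\\{#3}&{#4}\end{smallmatrix}\bigr)}

\begin{document}
\title{Averages of twisted $L$-functions from one Poincar\'e series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short classical proof of the formula of Jackson and Knightly for a
weighted sum of twisted modular $L$-values in the critical strip. The sum is
the twisted Mellin transform of a Hecke translate of one Poincar\'e series, and
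this transform can be taken term by term. The argument also removes a
coprimality hypothesis, and it saves a factor $\varphi(D)$ in the error bound,
where $D$ is the conductor of the twist.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}

A common way to find a cusp form whose $L$-function is nonzero at a given point
is to evaluate an average over a basis, as Duke did with the Petersson formula
in \cite{Du}. Extending work of Knightly and Li \cite{KL}, Jackson and Knightly
\cite{JK} used an adelic relative trace formula to compute such an average
exactly, with a Dirichlet twist and an explicit bound for the error term. The
purpose of this paper is to derive their theorem directly from the definition
of a Poincar\'e series.

We keep the normalizations of \cite{JK}, and write $e(z)=e^{2\pi iz}$. Let
$\psi$ be a Dirichlet character modulo $N$ with $\psi(-1)=(-1)^k$. The space
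$S_k(N,\psi)$ consists of the cusp forms $h(z)=\sum_{j>0}a_j(h)e(jz)$ on the
upper half-plane $\mathbf H$ with $h(\g z)=\psi(d)(cz+d)^kh(z)$ for
$\g=\smat abcd\in\Gamma_0(N)$. It carries the norm
\[
\|h\|^2=\frac1{\nu(N)}\iint_{\Gamma_0(N)\bs\mathbf H}|h(z)|^2y^{k-2}\,dx\,dy,
\qquad \nu(N)=[\SL_2(\Z):\Gamma_0(N)].
\]
For a positive integer $n$ prime to $N$, put
\[
T_nh(z)=n^{k-1}\sum_{\substack{ad=n\\a>0}}\sum_{b=0}^{d-1}
 \psi(a)d^{-k}h\Bigl(\frac{az+b}d\Bigr),
\]
and choose an orthogonal basis $\mathcal F$ of $S_k(N,\psi)$ with
$T_nh=\lambda_n(h)h$ for $h\in\mathcal F$. Finally, let $\chi$ be a primitive
character modulo $D$, where $\gcd(D,N)=1$, with Gauss sum
$\tau(\chi)=\sum_{m\bmod D}\chi(m)e(m/D)$. We denote by $\Lambda(s,h,\chi)$ the
analytic continuation of $(2\pi)^{-s}\Gamma(s)\sum_{j>0}\chi(j)a_j(h)j^{-s}$.

\begin{theorem}\label{main}
Let $k>2$ and $r\in\Z^+$. If $s=\sigma+i\tau$ and $1<\sigma<k-1$, then
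\begin{align}\label{sum}
\frac1{\nu(N)}&\sum_{h\in\mathcal F}
 \frac{\lambda_n(h)\,\ol{a_r(h)}\,\Lambda(s,h,\chi)}{\|h\|^2}\\
\notag={}&\frac{2^{k-1}(2\pi rn)^{k-s-1}}{(k-2)!}\Gamma(s)
 \sum_{d|\gcd(r,n)}d^{2s-k+1}\psi(\tfrac nd)\chi(\tfrac{rn}{d^2})\\
\notag&+\delta_{N,1}\frac{2^{k-1}(2\pi rn)^{s-1}}{(k-2)!}\Gamma(k-s)
 \frac{i^k}{D^{2s-k}}\frac{\tau(\chi)^2}D
 \sum_{d|\gcd(r,n)}d^{k-2s+1}\ol{\chi(\tfrac{rn}{d^2})}\\
\notag&+E.
\end{align}
Here $\delta_{N,1}$ is the Kronecker delta, and $E$ is the absolutely
convergent series of confluent hypergeometric functions given in
Proposition~\ref{series}. With $B$ the Beta function,
\begin{equation}\label{Ebound}
|E|\le 2\gcd(r,n)\frac{(4\pi rn)^{k-1}D^{k-\sigma-\frac12}B(\sigma,k-\sigma)}
 {N^\sigma(k-2)!}\cosh(\tfrac{\pi\tau}2)\zeta(k-\sigma)\zeta(\sigma).
\end{equation}
\end{theorem}

This contains Theorem 1.1 of \cite{JK}, where it is also assumed that
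$\gcd(rn,D)=1$, and where the bound is $\varphi(D)$ times \eqref{Ebound}.

Formulas of this kind have been obtained in three ways. In \cite{KL} and
\cite{JK}, a test function is built from a discrete series matrix coefficient,
and its real and $p$-adic orbital integrals are computed. Balkanova and
Frolenkov (\cite{BF1}, \cite{BF2}), who treat trivial $\chi$ and $\psi$, combine
the Petersson formula with a Mellin--Barnes integral and the functional
equation of the Lerch zeta function, and then continue analytically. The third
method is due to Kohnen \cite{Ko}, and was extended by Raghuram \cite{Ra} to
higher level and by Schwagenscheidt \cite{Sch} to twists. One sums infinitely
many Poincar\'e series to form a kernel representing the $L$-value (see also
\cite{DO}), transforms it by Lipschitz summation, and computes its Fourier
expansion. The closest predecessor of our argument is \S2 of \cite{Sch}. It
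gives an identity equivalent to the case $n=1$ of \eqref{sum}, referring to
\cite{Ko} for the Fourier integrals.

For $n=1$, the average is a multiple of the inner product of that kernel with
the $r$-th Poincar\'e series $P_r$. Kohnen's method regards this number as a
Fourier coefficient of the kernel. We regard it as an $L$-value of $P_r$. The
kernel then never has to be constructed, and no trace formula, summation formula
or functional equation is needed. What remains is a finite geometric sum
(Lemma~\ref{Slem}), a count of the solutions of a linear congruence
(Proposition~\ref{conv}), and one change of variable
(Proposition~\ref{series}).

Several ingredients are borrowed. Termwise integration was used by Kohnen and
Zagier \cite{KZ} to find the periods of a different series of Poincar\'e type,
and Fukuhara and Yang \cite{FY} gave a twisted version of their result. Our
division of the terms into three classes, and our estimate of the
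hypergeometric function by Euler's integral, are the same as in \cite{Ko},
\cite{KL}, \cite{JK} and \cite{Sch}.

The smaller error bound widens the range of levels in which the theorem gives
nonvanishing.

\begin{corollary}\label{cor}
Fix $k>2$, coprime $r$ and $n$, and a point $s$ with $\sigma=k/2$. There is a
constant $\kappa=\kappa(k,r,n,s)$ such that the sum \eqref{sum} is nonzero
whenever $\gcd(rn,D)=1$ and $N>\kappa D^{1-1/k}$.
\end{corollary}

\begin{proof}
Take $\kappa\ge1$, so that $N>1$. The absolute value of the first term of
\eqref{sum} is then a positive constant, the second term is absent, and
$E\ll D^{(k-1)/2}N^{-k/2}$.
\end{proof}

\section{Notation and preliminaries}

We use two textbook facts, one on Gauss sums and one on Poincar\'e series.
First, a primitive character $\chi$ modulo $D$ satisfies
\begin{equation}\label{gauss}
\sum_{m\bmod D}\chi(m)e(\tfrac{jm}D)=\ol{\chi(j)}\tau(\chi)\quad(j\in\Z),
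\qquad \tau(\chi)\tau(\ol\chi)=\chi(-1)D,
\end{equation}
and $|\tau(\chi)|=\sqrt D$ (\cite{IK}, \S3.4). When $D=1$, it is understood that
$\chi(j)=1$ for all $j$, including $0$. Define the twisted Mellin transform of a
function $f$ on $\mathbf H$ by
\[
\M f=\frac1{\tau(\ol\chi)}\sum_{m=0}^{D-1}\ol{\chi(m)}
 \int_0^\infty f(\tfrac mD+iy)\,y^{s-1}dy.
\]
Write $e_j(z)=e(jz)$. For $j\in\Z^+$ and $\sigma>0$, applying \eqref{gauss} to
$\ol\chi$ gives
\begin{equation}\label{Me}
\M e_j=\chi(j)(2\pi j)^{-s}\Gamma(s).
\end{equation}
Hence for large $\sigma$,
\begin{equation}\label{Mh}
\M h=\Lambda(s,h,\chi)\qquad(h\in S_k(N,\psi)).
\end{equation}
Since $h$ decays exponentially at the cusps $\infty$ and $m/D$, the left side
is entire, so \eqref{Mh} holds for all $s$.

For an integer matrix $\g=\smat abcd$ with $\det\g>0$ and $N|c$, set
\[
(f|\g)(z)=\psi(a)(cz+d)^{-k}f(\g z).
\]
This is a right action, because the upper left entry of such matrices is
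multiplicative modulo $N$. The elements of $S_k(N,\psi)$ are fixed by
$\Gamma_0(N)$, and $e_r$ is fixed by $\Gamma_\infty=\{\pm\smat1j01: j\in\Z\}$.
The second fact we need is that for $k>2$ the Poincar\'e series
\[
P_r=\sum_{\g\in\Gamma_\infty\bs\Gamma_0(N)}e_r|\g
\]
converges absolutely to an element of $S_k(N,\psi)$, and that by unfolding,
\begin{equation}\label{unfold}
\nu(N)\langle h,P_r\rangle=\int_0^\infty\!\!\int_0^1h(z)\ol{e(rz)}\,y^{k-2}\,dx\,dy
 =\frac{(k-2)!}{(4\pi r)^{k-1}}\,a_r(h)
\end{equation}
for all $h\in S_k(N,\psi)$ (\cite{Iw}, Chapter 3).

From now on $1<\sigma<k-1$, and we abbreviate
\[
C=\frac{(4\pi rn)^{k-1}}{(k-2)!},\qquad K=n^{1-k}\,T_nP_r.
\]
The theorem comes from computing $C\,\M K$ in two ways.

\section{Spectral side}

\begin{proposition}\label{spec}
The left side of \eqref{sum} is equal to $C\,\M K$.
\end{proposition}

\begin{proof}
By \eqref{unfold}, the expansion of $P_r$ in the basis $\mathcal F$ is
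\[
\frac{(4\pi r)^{k-1}}{(k-2)!}P_r
 =\frac1{\nu(N)}\sum_{h\in\mathcal F}\frac{\ol{a_r(h)}}{\|h\|^2}\,h.
\]
Apply $T_n$ and then $\M$, and use \eqref{Mh}.
\end{proof}

\section{Geometric side}

Let $\Delta$ be the set of integer matrices of determinant $n$ whose lower left
entry is divisible by $N$. By row reduction, any integer matrix of determinant
$n$ is uniquely a product $\g_0\rho$, where $\g_0\in\SL_2(\Z)$ and
$\rho=\smat ab0d$ with $ad=n$ and $0\le b<d$. As $a$ is prime to $N$, the
product lies in $\Delta$ exactly when $\g_0\in\Gamma_0(N)$. Therefore
\[
K=\sum_\rho P_r|\rho=\sum_{\g\in\Gamma_\infty\bs\Delta}e_r|\g.
\]
The cosets with $c=0$ are represented by the matrices $\rho$. For these,
$\sum_b e(rb/d)$ is $d$ if $d|r$, and $0$ otherwise. The other cosets are
parametrized by $c\in N\Z^+$, $d\in\Z$, and a class $a\bmod c$ with
$ad\equiv n\bmod c$. For these, $\g z=\frac ac-\frac n{c(cz+d)}$. Thus
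\begin{equation}\label{K}
K(z)=\sum_{d|\gcd(r,n)}\psi(\tfrac nd)\,d^{1-k}e\Bigl(\frac{rnz}{d^2}\Bigr)
 +\sum_{c\in N\Z^+}\sum_{d\in\Z}\frac{S(c,d)}{(cz+d)^k}\,
 e\Bigl(\frac{-rn}{c(cz+d)}\Bigr),
\end{equation}
where
\[
S(c,d)=\sum_{\substack{a\bmod c\\ad\equiv n\bmod c}}\psi(a)e(\tfrac{ra}c).
\]

\begin{lemma}\label{Slem}
Let $g=\gcd(c,d)$. If $g|\gcd(r,n)$, then $S(c,d)=g\,\psi(a)e(ra/c)$ for any
solution $a$ of $ad\equiv n\bmod c$. Otherwise $S(c,d)=0$. In particular,
$|S(c,d)|\le\gcd(r,n)$.
\end{lemma}

\begin{proof}
The congruence is solvable if and only if $g|n$, and then its solutions are
$a+jc/g$ for $j\bmod g$. In that case $g$ is prime to $N$, so $N$ divides $c/g$
and $\psi$ is constant on the solutions. Finally, $\sum_{j\bmod g}e(rj/g)$ is
$g$ if $g|r$, and $0$ otherwise.
\end{proof}

On the line $z=\frac mD+iy$ we have $cz+d=t+icy$, where
\[
t=d+\frac{cm}D.
\]
Below, $t$ always has this meaning, and the indices range over $c\in N\Z^+$,
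$d\in\Z$ and $0\le m<D$. Applying $\M$ to the double sum in \eqref{K} formally
gives
\begin{equation}\label{geom}
\frac1{\tau(\ol\chi)}\sum_{c,d,m}\ol{\chi(m)}S(c,d)\,I_{c,t}(s),
\end{equation}
where
\[
I_{c,t}(s)=\int_0^\infty e\Bigl(\frac{-rn}{c(t+icy)}\Bigr)
 \frac{y^{s-1}\,dy}{(t+icy)^k}.
\]
If $t=0$ and $\gcd(m,D)=1$, then $D|c$. So by Lemma~\ref{Slem}, a term with $t=0$
can be nonzero only if
\begin{equation}\label{t0}
c=gD,\qquad d=-gm,\qquad g|\gcd(r,n),\qquad \gcd(m,D)=1.
\end{equation}
Its integral is an absolutely convergent Gamma integral in the variable $1/y$:
\begin{equation}\label{I0}
I_{c,0}(s)=\frac1{(ic)^k}\int_0^\infty e^{-2\pi rn/(c^2y)}y^{s-k-1}dy
 =i^{-k}c^{k-2s}(2\pi rn)^{s-k}\Gamma(k-s).
\end{equation}

\begin{proposition}\label{conv}
For either choice of sign,
\begin{equation}\label{count}
\sum_{\substack{c,d,m\\ \pm t>0}}c^{-\sigma}|t|^{\sigma-k}
 \le N^{-\sigma}D^{k-\sigma}\zeta(\sigma)\zeta(k-\sigma).
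\end{equation}
Moreover, $\M$ may be applied to \eqref{K} term by term.
\end{proposition}

\begin{proof}
Fix $c$ and let $q=\gcd(c,D)$. As $d$ and $m$ vary, the integer $Dt=Dd+cm$ runs
through the multiples of $q$, taking each value $q$ times. Since $\sigma<k-1$,
\[
\sum_{\substack{d,m\\ \pm t>0}}|t|^{\sigma-k}
 =q\sum_{j\ge1}\Bigl(\frac{qj}D\Bigr)^{\sigma-k}
 \le D^{k-\sigma}\zeta(k-\sigma).
\]
Multiplying by $c^{-\sigma}$ and summing over $c$ gives \eqref{count}.

The exponential in $I_{c,t}(s)$ has absolute value at most $1$, because
$-1/(t+icy)\in\mathbf H$. For $t\ne0$, the integral of the absolute value of the
integrand is therefore at most
\[
\int_0^\infty\frac{y^{\sigma-1}\,dy}{|t+icy|^k}
 =c^{-\sigma}|t|^{\sigma-k}\int_0^\infty\frac{y^{\sigma-1}\,dy}{|1+iy|^k}.
\]
This is summable by \eqref{count}, and $S(c,d)$ is bounded. The remaining
nonzero terms, those with $c=0$ or $t=0$, are finite in number and absolutely
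integrable. Fubini's theorem completes the proof.
\end{proof}

\begin{proposition}\label{mainterms}
The terms with $c=0$ contribute the first term on the right side of
\eqref{sum} to $C\,\M K$. The terms with $t=0$ contribute the second.
\end{proposition}

\begin{proof}
By \eqref{Me}, the first sum in \eqref{K} contributes
\[
C(2\pi rn)^{-s}\Gamma(s)\sum_{d|\gcd(r,n)}
 d^{2s-k+1}\psi(\tfrac nd)\chi(\tfrac{rn}{d^2}),
\]
as required.

In \eqref{t0}, $c$ divides $nD$ and so is prime to $N$. Since $N|c$, such terms
occur only if $N=1$. In that case $\psi$ is trivial and $k$ is even. Choose
$\ol m$ with $m\ol m\equiv1\bmod D$. Then $a=-\ol m\,n/g$ solves
$ad\equiv n\bmod gD$, so Lemma~\ref{Slem} and \eqref{gauss} give
\begin{align*}
\frac1{\tau(\ol\chi)}\sum_m\ol{\chi(m)}S(gD,-gm)
 &=\frac g{\tau(\ol\chi)}\sum_{\ol m\bmod D}\chi(\ol m)\,
   e\Bigl(-\frac{rn}{g^2}\cdot\frac{\ol m}D\Bigr)\\
 &=g\,\ol{\chi(\tfrac{rn}{g^2})}\,\frac{\tau(\chi)^2}D.
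\end{align*}
Multiply by $C\,I_{gD,0}(s)$ and sum over $g$. By \eqref{I0} and $i^{-k}=i^k$,
the result is
\[
C(2\pi rn)^{s-k}\Gamma(k-s)\frac{i^k}{D^{2s-k}}\frac{\tau(\chi)^2}D
 \sum_{g|\gcd(r,n)}g^{k-2s+1}\ol{\chi(\tfrac{rn}{g^2})},
\]
which is the second term.
\end{proof}

Propositions \ref{spec}, \ref{conv} and \ref{mainterms} prove \eqref{sum}, with
$E$ equal to $C$ times the part of \eqref{geom} where $t\ne0$.

\section{Computation of $I_{c,t}(s)$}

For $\beta\in\C$, we normalize the confluent hypergeometric function by Euler's
integral:
\begin{equation}\label{1f1}
{}_1f_1(s;k;\beta)=\int_0^1e^{\beta x}x^{s-1}(1-x)^{k-s-1}dx
 =B(s,k-s)\,{}_1F_1(s;k;\beta).
\end{equation}

\begin{proposition}\label{series}
With $t=d+cm/D$, with $S(c,d)$ as evaluated in Lemma~\ref{Slem}, and with the
principal branch of $(ic/t)^s$,
\begin{equation}\label{E}
E=\frac{(4\pi rn)^{k-1}}{(k-2)!\,\tau(\ol\chi)}
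 \sum_{\substack{c,d,m\\t\ne0}}
 \frac{\ol{\chi(m)}S(c,d)\,e(-\frac{rn}{ct})}{t^k\,(ic/t)^s}\,
 {}_1f_1\Bigl(s;k;\frac{2\pi irn}{ct}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Fix $\beta\in\C$. For $w>0$, the substitution $x=wy/(1+wy)$ gives
\[
\int_0^\infty e^{-\beta/(1+wy)}\frac{y^{s-1}\,dy}{(1+wy)^k}
 =w^{-s}e^{-\beta}\,{}_1f_1(s;k;\beta).
\]
Both sides are holomorphic in $w$ on $\C-(-\infty,0]$, since $|1+wy|\gg1+y$
uniformly for $w$ in compact subsets of this domain. So the identity holds on
the whole domain. For $w=ic/t$ and $\beta=2\pi irn/(ct)$, its left side is
$t^kI_{c,t}(s)$. Inserting this into \eqref{geom} gives \eqref{E}.
\end{proof}

\section{Asymptotics}

In \eqref{E} the last argument of ${}_1f_1$ is purely imaginary, so
$|{}_1f_1|\le B(\sigma,k-\sigma)$ by \eqref{1f1}. If $\pm t>0$, then
$\arg(ic/t)=\pm\pi/2$, and hence
\[
|t^{-k}(ic/t)^{-s}|=e^{\pm\pi\tau/2}c^{-\sigma}|t|^{\sigma-k}.
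\]
Also $|S(c,d)|\le\gcd(r,n)$ and $|\tau(\ol\chi)|=\sqrt D$. Using \eqref{count}
once for each sign, we see that \eqref{E} converges absolutely and that
\[
|E|\le\frac{C\gcd(r,n)}{\sqrt D}\,B(\sigma,k-\sigma)
 \bigl(e^{\pi\tau/2}+e^{-\pi\tau/2}\bigr)
 N^{-\sigma}D^{k-\sigma}\zeta(\sigma)\zeta(k-\sigma).
\]
This is \eqref{Ebound}, and Theorem~\ref{main} is proved.\qed

\medskip
\noindent{\em Remark:} Although the proof does not need it, we indicate how
\eqref{E} compares with the series in Proposition 8.1 of \cite{JK}. Collect the
finitely many terms with $c=Nv$ and $t=-u/D$, and put $u^s=e^{-i\pi s}|u|^s$ for
$u<0$. Then
\[
E=\frac{C\,e^{i\pi s/2}}{N^sD^{s-k}\tau(\ol\chi)}
 \sum_{u\ne0,\ v>0}A(u,v)\frac{u^{s-k}}{v^s}\,
 {}_1f_1\Bigl(s;k;\frac{-2\pi irnD}{Nuv}\Bigr),
\]
where
\[
A(u,v)=(-1)^ke\Bigl(\frac{rnD}{Nuv}\Bigr)
 \sum_{\substack{m\bmod D\\D|u+Nvm}}\ol{\chi(m)}\,
 S\Bigl(Nv,-\frac{u+Nvm}D\Bigr).
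\]
This is the form taken by the series in \cite{JK}, whose indices $a,d$ are our
$u,v$. To compare coefficients when $\gcd(rn,D)=1$, write $v=v'v''$ with $v'$ the
prime-to-$D$ part, and factor $S$ by the Chinese remainder theorem. The factor
belonging to $Nv'$ does not depend on $m$. As in Lemma~\ref{Slem}, it vanishes
unless $g=\gcd(u,Nv')$ divides $\gcd(r,n)$, and then its product with
$(-1)^ke(\frac{rnD}{Nuv})$ is
\[
g\,\frac{\psi(nD)}{\psi(u)}\,e\Bigl(\frac{-r\ell}{uv''}\Bigr),
\qquad\text{where } Nv'\ell\equiv-nD\bmod uv''.
\]
The remaining sum over $m$ is a product over the primes $p|D$. The substitution
$m=(Nx)^{-1}$, $x\in\Z_p^*$, turns it into the product of local integrals denoted
$\varphi(D)J_\chi(u,v)$ in \cite{JK}.

\begin{thebibliography}{BF2}

\bibitem[BF1]{BF1} O. Balkanova and D. Frolenkov, {\em Non-vanishing of
automorphic $L$-functions of prime power level}, arXiv:1605.02434.

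\bibitem[BF2]{BF2} O. Balkanova and D. Frolenkov, {\em The first moment of cusp
form $L$-functions in weight aspect on average}, arXiv:1703.00742.

\bibitem[DO]{DO} N. Diamantis and C. O'Sullivan, {\em Kernels of $L$-functions of
cusp forms}, Math. Ann. 346 (2010), 897--929.

\bibitem[Du]{Du} W. Duke, {\em The critical order of vanishing of automorphic
$L$-functions with large level}, Invent. Math. 119 (1995), 165--174.

\bibitem[FY]{FY} S. Fukuhara and Y. Yang, {\em Twisted Hecke $L$-values and
period polynomials}, arXiv:0903.4785.

\bibitem[Iw]{Iw} H. Iwaniec, {\em Topics in classical automorphic forms}, Grad.
Stud. Math. 17, Amer. Math. Soc., 1997.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, {\em Analytic number theory},
Colloq. Publ. 53, Amer. Math. Soc., 2004.

\bibitem[JK]{JK} J. Jackson and A. Knightly, {\em Averages of twisted
$L$-functions}, arXiv:1204.2253.

\bibitem[KL]{KL} A. Knightly and C. Li, {\em Weighted averages of modular
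$L$-values}, Trans. Amer. Math. Soc. 362 (2010), 1423--1443.

\bibitem[Ko]{Ko} W. Kohnen, {\em Nonvanishing of Hecke $L$-functions associated
to cusp forms inside the critical strip}, J. Number Theory 67 (1997), 182--189.

\bibitem[KZ]{KZ} W. Kohnen and D. Zagier, {\em Modular forms with rational
periods}, in Modular forms (Durham, 1983), Horwood, 1984, 197--249.

\bibitem[Ra]{Ra} A. Raghuram, {\em Nonvanishing of $L$-functions of cusp forms
inside the critical strip}, in Number theory, Ramanujan Math. Soc. Lect. Notes
Ser. 1, 2005, 97--105.

\bibitem[Sch]{Sch} M. Schwagenscheidt, {\em Nonvanishing and central critical
values of twisted $L$-functions of cusp forms on average}, Funct. Approx.
Comment. Math. 55 (2016), 45--58; arXiv:1502.02492.

\end{thebibliography}
\end{document}
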